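\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{\bf\Large Clustered Coloring of Graphs Excluding\\
a Subgraph and a Minor: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coloring has clustering $\eta$ if no connected monochromatic subgraph has more than $\eta$ vertices. Liu and Wood proved that $s+2$ colors suffice to color $H$-minor-free graphs containing no $K_{s,t}$ subgraph, with clustering depending only on $s$, $t$ and $H$. Their proof uses the Graph Minor Structure Theorem and a 70-page companion paper. We give a short proof that uses neither. A greedy list coloring reduces the theorem to a statement about graphs of bounded degree, which we prove directly. The resulting clustering is polynomial in $t$ and $|V(H)|$ for fixed $s$. The method also gives short proofs of the corresponding theorems for bounded treewidth and bounded layered treewidth.
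\end{abstract}

\section{Introduction}
\label{Intro}

Hadwiger~\cite{Hadwiger} conjectured that $K_{s+1}$-minor-free graphs are properly $s$-colorable. A much studied relaxation asks only that each color class splits into small pieces. A \emph{monochromatic component} of a vertex-colored graph is a component of the subgraph induced by one color class, and the coloring has \emph{clustering} $\eta$ if no such component has more than $\eta$ vertices. Kawarabayashi and Mohar~\cite{KM} showed that $K_{s+1}$-minor-free graphs are $O(s)$-colorable with bounded clustering. After several improvements, Liu and Wood~\cite{LW2} reached $s+2$ colors, and Dujmovi\'c, Esperet, Morin and Wood~\cite{DEMW} later obtained the optimal number $s$.

Liu and Wood deduced their bound from a general theorem: for any fixed graph $H$, the $H$-minor-free graphs with no $K_{s,t}$ \emph{subgraph} are $(s+2)$-colorable with bounded clustering. They also showed that $s+2$ is optimal in this setting. The case $s=1$ concerns graphs of bounded degree and is due to Liu and Oum~\cite{LO}. It has been reproved several times; see Table~\ref{Proofs}. For general $s$ and $H$, the original proof appears to be the only one. It is an induction on precolored sets and tangles, which calls on the Graph Minor Structure Theorem~\cite{RS} and on a theorem about layered treewidth whose proof takes about 70 pages~\cite{LW1}.

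\begin{table}[ht]
\caption{\label{Proofs}Clustered coloring of $H$-minor-free graphs with no $K_{s,t}$ subgraph}
\begin{center}
\begin{tabular}{lccc}
\hline
 & range & colors & uses structure theorem\\
\hline
Liu and Oum~\cite{LO} & $s=1$ & $3$ & yes\\
Liu and Wood~\cite{LW1,LW2} & all $s$ and $H$ & $s+2$ & yes\\
Dujmovi\'c et al.~\cite{DEMWW} & $s=1$ & $3$ & yes\\
Bonamy et al.~\cite{BBEGLPS} & $s=1$ & $3$ & yes\\
Dujmovi\'c et al.~\cite{DEMW} & $s\geq3$, $H$ apex & $s+1$ & yes\\
This paper & all $s$ and $H$ & $s+2$ & no\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Main Results}

We give an elementary proof of the main theorem of Liu and Wood~\cite[Theorem~2]{LW2}, together with a bound on the clustering. Throughout, the constants in $O(\cdot)$ are absolute.

\begin{theorem}
\label{Main}
Let $s,t\in\NN$ and let $H$ be a graph with at most $h$ vertices, where $h\geq2$. Every $H$-minor-free graph with no $K_{s,t}$ subgraph is $(s+2)$-colorable with clustering $(th)^{O(s^4)}$.
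\end{theorem}

Contracting $s-1$ disjoint edges of $K_{s,s}$ gives $K_{s+1}$, so \cite[Theorem~1]{LW2} follows.

\begin{corollary}
Every $K_{s+1}$-minor-free graph is $(s+2)$-colorable with clustering $(s+1)^{O(s^4)}$.
\end{corollary}

We reduce Theorem~\ref{Main} to the following statement about graphs of bounded degree, whose case $k=3$ is the theorem of Liu and Oum.

\begin{theorem}
\label{Degree}
Let $k\geq3$ and $h,\Delta\geq2$ be integers. Every $K_h$-minor-free graph $F$ with maximum degree at most $\Delta$ has vertex sets $U_1,\dots,U_k$ such that each vertex lies in at least $k-2$ of them, and every component of each $F[U_a]$ has at most $(h\Delta)^{O(k^3)}$ vertices.
\end{theorem}

Theorems~\ref{Main} and~\ref{Degree} are proved in Section~\ref{MainProofs}. The only results taken from the literature are three classical facts stated in Section~\ref{Definitions}. In particular, the Grid Minor Theorem is not needed either.

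\subsection{Bounded Treewidth and Layered Treewidth}

The same reduction gives two further theorems of Liu and Wood. They are proved in Section~\ref{Further} and play no part in the proof of Theorem~\ref{Main}. The second is the main result of the companion paper mentioned above. (The results of \cite{LW2} on odd minors are not treated here.)

\begin{theorem}[\cite{LW2}]
\label{Treewidth}
For all $s,t,w\in\NN$, the graphs of treewidth at most $w$ with no $K_{s,t}$ subgraph are $(s+1)$-choosable with clustering bounded in terms of $s,t,w$.
\end{theorem}

\begin{theorem}[\cite{LW1}]
\label{Layered}
For all $s,t,w\in\NN$, the graphs of layered treewidth at most $w$ with no $K_{s,t}$ subgraph are $(s+2)$-colorable with clustering bounded in terms of $s,t,w$.
\end{theorem}

\subsection{Related Methods}

Several ingredients have earlier sources. Lemma~\ref{Split} is the argument of Edwards, Kang, Kim, Oum and Seymour~\cite{EKKOS} and of Ossona de Mendez, Oum and Wood~\cite{OOW} for defective coloring, recorded as a partition of the edges. For graphs of bounded treewidth, the quasi-tree-partitions of Liu and Wood~\cite{LWquasi} likewise set aside $s-1$ edges at each vertex, and our proof of Theorem~\ref{Treewidth} is close in spirit to that work.

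Covering each point many times by sets with small components is an idea from dimension theory~\cite{Ostrand,BDLM}; see \cite{EW,DS} for related fractional statements about graphs. Apart from its explicit bound, Theorem~\ref{Degree} could be derived in this way from the theorem of Bonamy et al.~\cite{BBEGLPS} on asymptotic dimension, which rests on the structure theorem.

The case $k=3$ of Lemma~\ref{Glue} is essentially due to Dujmovi\'c, Esperet, Morin, Walczak and Wood~\cite{DEMWW}. We borrow their idea of treating one family of strips, contracting small pieces, and then treating a second family. Using the structure theorem, they also proved Lemma~\ref{Strips} with different bounds. Our proof of that lemma uses breadth-first layers, following Baker~\cite{Baker} and Eppstein~\cite{Eppstein}, and depends on Lemma~\ref{Neighborhood}. The first step of Lemma~\ref{Neighborhood}, which finds two families of paths with many crossings, comes from Diestel, Jensen, Gorbunov and Thomassen~\cite{DJGT} and Reed and Wood~\cite{RW}. Korhonen, Pilipczuk and Stamoulis~\cite[Lemma~5.7]{KPS} prove a related statement about apex-grid minors.

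What appears to be new is the reduction of Theorem~\ref{Main} to Theorem~\ref{Degree}, and the direct proof of the latter, in particular the counting argument that completes Lemma~\ref{Neighborhood}.

\subsection{Standard Definitions}
\label{Definitions}

Write $\NN:=\{1,2,\dots\}$ and $[k]:=\{1,\dots,k\}$. Graphs are finite and simple.\footnote{Loops and parallel edges are allowed in \cite{LW2}. This makes no difference to the theorem there: delete them from the graph being colored, and subdivide each edge of $H$ twice.} For $X\subseteq V(G)$, let $N_G(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N_G[X]:=X\cup N_G(X)$. The set $X$ is \emph{connected} if $G[X]$ is nonempty and connected. A graph is \emph{$p$-degenerate} if its vertices can be ordered so that each has at most $p$ earlier neighbors; equivalently, each nonempty subgraph has a vertex of degree at most $p$.

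An \emph{$s$-list-assignment} $L$ gives each vertex $v$ a set $L(v)$ of at least $s$ colors, and an \emph{$L$-coloring} selects a color from each list. A graph is \emph{$s$-choosable with clustering $\eta$} if it has an $L$-coloring with clustering $\eta$ for each such $L$.

For an integer $d\geq2$, call a graph \emph{$d$-sparse} if each of its nonempty minors has average degree less than $d$. Minors of $d$-sparse graphs are $d$-sparse. A $d$-sparse graph is $d$-degenerate and has no $K_{d+1}$ minor.

\begin{theorem}[Kostochka~\cite{Kostochka}, Thomason~\cite{Thomason}]
\label{Density}
For each $h\geq2$ there is an integer $d=O(h\sqrt{\log h})$ such that every $K_h$-minor-free graph is $d$-sparse.
\end{theorem}

A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that the ends of each edge share a bag and the bags containing any given vertex form a nonempty subtree. The \emph{treewidth} of $G$ is the least $w$ for which all bags can have size at most $w+1$. It does not increase under taking minors. A set $W\subseteq V(G)$ is \emph{well-linked} if any two disjoint subsets of $W$ of the same size $n$ are joined by $n$ vertex-disjoint paths in $G$.

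\begin{theorem}[Reed~\cite{Reed}; see also \cite{HW}]
\label{WellLinked}
Every graph of treewidth at least $w$ has a well-linked set of size at least $w$.
\end{theorem}

A \emph{tree-partition} of $G$ is a partition $(V_x:x\in V(T))$ of $V(G)$ indexed by the nodes of a tree $T$, such that each edge of $G$ lies within one part or joins the parts of adjacent nodes.

\begin{theorem}[Ding and Oporowski~\cite{DO}]
\label{TreePartition}
For $w,\Delta\in\NN$, every graph with treewidth at most $w$ and maximum degree at most $\Delta$ has a tree-partition whose parts have size at most $24w\Delta$.
\end{theorem}

A \emph{layering} of $G$ is a function $\ell:V(G)\to\mathbb{Z}$ with $|\ell(u)-\ell(v)|\leq1$ for every edge $uv$. Note that the values of $\ell$ on a connected subgraph are consecutive integers. The sets $\ell^{-1}(i)$ are the \emph{layers}, and an \emph{$r$-strip} is a subgraph induced by $r$ consecutive layers. A graph has \emph{layered treewidth} at most $w$ if it has a layering and a tree decomposition such that each bag has at most $w$ vertices in each layer.

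\section{List Coloring Setup}
\label{Setup}

The plan is as follows. We split the edges of $G$ into a graph $F$ of bounded degree and an $(s-1)$-degenerate graph. Looking only at $F$, we forbid at most two of the $s+2$ colors at each vertex, in such a way that \emph{every} choice among the remaining colors has bounded clustering in $F$. Each vertex still has $s$ colors, which is enough to color the degenerate graph properly.

To make this precise, call a list-assignment $L$ of a graph $F$ \emph{$\eta$-safe} if, for each color $a$, every component of $F[\{v:a\in L(v)\}]$ has at most $\eta$ vertices.

\begin{lemma}
\label{Greedy}
Let $F$ be a spanning subgraph of $G$ such that $G-E(F)$ is $(s-1)$-degenerate. If $L$ is an $\eta$-safe $s$-list-assignment of $F$, then $G$ has an $L$-coloring with clustering $\eta$.
\end{lemma}

\begin{proof}
Greedily choose a proper $L$-coloring of $G-E(F)$. Every monochromatic edge of $G$ then belongs to $F$. So a monochromatic component of color $a$ is a connected subgraph of $F[\{v:a\in L(v)\}]$.
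\end{proof}

The next lemma supplies $F$. It is the only place where the excluded subgraph is used.

\begin{lemma}
\label{Split}
Every $d$-sparse graph $G$ with no $K_{s,t}$ subgraph has a spanning subgraph $F$ with maximum degree at most $\Delta:=3td^{s+1}$ such that $G-E(F)$ is $(s-1)$-degenerate.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|+|E(G)|$, and may assume $V(G)\neq\emptyset$. If some vertex $v$ has degree less than $s$, apply induction to $G-v$ and add $v$ to $F$ as an isolated vertex. If both ends of some edge $e$ have degree at most $\Delta$ in $G$, apply induction to $G-e$ and add $e$ to $F$.

Suppose that neither case occurs, and let $X$ be the set of vertices of degree greater than $\Delta$. Each vertex outside $X$ has at least $s$ neighbors, all of them in $X$. In particular, $X\neq\emptyset$. Start with the edgeless graph $J$ on $X$, and consider the vertices $v\notin X$ in turn. If $N_G(v)$ is not yet a clique of $J$, add to $J$ one missing edge between two neighbors of $v$. The $1$-subdivision of the final graph $J$ is a subgraph of $G$, so $J$ is $d$-degenerate. Hence $J$ has at most $d|X|$ edges. Counting cliques by their last vertex, it has at most $d^{s-1}|X|$ cliques of size $s$.

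Each vertex outside $X$ either added an edge to $J$, or is adjacent in $G$ to all vertices of one of these cliques. Any $s$ vertices have fewer than $t$ common neighbors in $G$. Therefore $|V(G)|\leq(1+d+td^{s-1})|X|\leq3td^s|X|$, and
\[
\Delta|X|<2|E(G)|<d|V(G)|\leq\Delta|X|,
\]
a contradiction.
\end{proof}

\section{Layerings and Treewidth}
\label{Layerings}

This section constructs safe lists for a graph of bounded degree, given a layering whose strips have bounded treewidth. Call a layering $\alpha$ \emph{$(m,c)$-thin} if every connected subgraph on which $\alpha$ misses some residue class modulo $m$ has at most $c$ vertices.

\begin{lemma}
\label{Thin}
Let $w,\Delta\in\NN$ and $m\geq2$. Every graph with treewidth at most $w$ and maximum degree at most $\Delta$ has an $(m,c)$-thin layering, where $c:=(24w\Delta^2)^m$.
\end{lemma}

\begin{proof}
By Theorem~\ref{TreePartition}, there is a tree-partition $(V_x:x\in V(T))$ with parts of size at most $p:=24w\Delta$. Root $T$, and for $v\in V_x$ let $\alpha(v)$ be the depth of $x$. Then $\alpha$ is a layering.

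Let $M$ be a connected subgraph on which $\alpha$ misses a residue class modulo $m$. Then $\alpha$ takes at most $m-1$ values on $M$. So the vertices and edges of $M$ project onto a subtree of $T$ with at most $m-1$ levels. This subtree has maximum degree at most $p\Delta$, since at most $p\Delta$ edges leave any part. It thus has at most $(p\Delta)^{m-1}$ nodes, and $|V(M)|\leq(p\Delta)^m=c$.
\end{proof}

In the next proof, one forbidden color at each vertex cuts the graph into strips, and a second cuts the strips into small pieces. There are two overlapping families of strips. A contraction lets them share the second forbidden color.

\begin{lemma}
\label{Glue}
Let $w,\Delta\in\NN$ and $k\geq3$. Let $F$ be a graph with maximum degree at most $\Delta$ and with a layering $\ell$ whose $(2k+1)$-strips have treewidth at most $w$. Then $F$ has an $\eta$-safe $(k-2)$-list-assignment with all lists contained in $[k]$, where $\eta:=(24w\Delta^2)^{2(k+3)(k+4)}$.
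\end{lemma}

\begin{proof}
Let $\lambda(v)\in\{0,\dots,k+1\}$ be the distance from $\ell(v)$ to the nearest multiple of $2k+2$. Then $\lambda$ is a layering. Define
\[
A:=F[\{v:\lambda(v)\leq k\}]\qquad\text{and}\qquad B:=F[\{v:\lambda(v)\geq1\}].
\]
On each of $A$ and $B$, the layering $\ell$ misses a residue class modulo $2k+2$. So each of their components lies in a $(2k+1)$-strip of $\ell$, and $A$ and $B$ have treewidth at most $w$.

Let $m:=k+3$ and $c:=(24w\Delta^2)^m$. All congruences below are modulo $m$. By Lemma~\ref{Thin}, $A$ has an $(m,c)$-thin layering $\alpha$. Let
\[
Y:=\{v\in V(A):\lambda(v)<k\text{ and }\alpha(v)\equiv a\text{ for some }a\in[k]\}.
\]
Then $N_F[Y]\subseteq V(A)$, and $\alpha$ misses the residue $k+2$ on $N_F[Y]$. So every connected subset of $N_F[Y]$ has at most $c$ vertices.

Let $B'$ be obtained from $B$ by contracting every edge of $B$ that has an end in $Y$. Each vertex of $B'$ is the image of at most $c$ vertices of $B$. Thus $B'$ has maximum degree at most $c\Delta$ and treewidth at most $w$. By Lemma~\ref{Thin}, $B'$ has an $(m,c^{2m+1})$-thin layering. Give each vertex of $B$ the value of its image. Since $c\cdot c^{2m+1}=\eta$, this defines an $(m,\eta)$-thin layering $\beta$ of $B$, and
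\begin{equation}
\label{Flat}
\beta(u)=\beta(v)\quad\text{for every edge $uv$ of $B$ with $u\in Y$.}
\end{equation}

Obtain $L(v)$ from $[k]$ by removing each color $a$ for which one of the following holds:
\begin{enumerate}
\item[(i)] $\lambda(v)=a$;
\item[(ii)] $v\in Y$ and $\alpha(v)\equiv a$;
\item[(iii)] $v\in V(B)-Y$ and $\beta(v)\equiv a$.
\end{enumerate}
Each rule removes at most one color, and (ii) and (iii) never apply to the same vertex. Hence $|L(v)|\geq k-2$.

Let $M$ be a connected subgraph of $F$ all of whose lists contain $a$. By (i), either $\lambda<a$ throughout $M$, or $\lambda>a$ throughout $M$.

In the first case, $M\subseteq A$ and $\lambda<k$ on $M$. A vertex $v$ of $M$ with $\alpha(v)\equiv a$ would lie in $Y$, contrary to (ii). So $\alpha$ misses the residue $a$ on $M$, and $|V(M)|\leq c\leq\eta$.

In the second case, $M\subseteq B$. Let $S:=\{v\in V(M):\beta(v)\equiv a\}$. By (iii), $S\subseteq Y$. By \eqref{Flat}, no edge of $M$ leaves $S$, so $S=\emptyset$ or $S=V(M)$. Thus $\beta$ misses the residue $a$ or the residue $a+1$ on $M$, and $|V(M)|\leq\eta$.
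\end{proof}

\section{Excluded Minors and Bounded Degree}
\label{Minors}

This section finds the layering required by Lemma~\ref{Glue}. The main point is that a connected set whose vertices have bounded degree can be cut into many pieces, each with many neighbors.

\begin{lemma}
\label{Pieces}
Let $p,q,\Delta\in\NN$. Let $C$ be a connected set in a graph $G$, such that each vertex of $C$ has degree at most $\Delta$ in $G$. If $W\subseteq N_G(C)$ and $|W|\geq\Delta pq$, then there are disjoint connected sets $C_1,\dots,C_p\subseteq C$ and disjoint $q$-element sets $W_1,\dots,W_p\subseteq W$ with $W_i\subseteq N_G(C_i)$ for each $i$.
\end{lemma}

\begin{proof}
We use induction on $p$. Take a rooted spanning tree of $G[C]$, and attach each vertex of $W$ to it as a leaf by an edge of $G$. Let $v$ be a deepest vertex of $C$ with at least $q$ descendants in $W$, and let $W'$ be the set of these descendants. Each child of $v$ is a leaf in $W$ or has fewer than $q$ descendants in $W$, so $|W'|\leq\Delta q$. Let $C_p$ consist of $v$ and its descendants in $C$, and let $W_p$ be any $q$-element subset of $W'$. If $p=1$ we are done. Otherwise $|W-W'|\geq\Delta(p-1)q>0$, so $v$ is not the root, and induction applies to $C-C_p$ and $W-W'$.
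\end{proof}

The following lemma takes the place of the structure theorem. Its proof cuts up the same connected set twice.

\begin{lemma}
\label{Neighborhood}
Let $\Delta\in\NN$. Let $C$ be a connected set in a $d$-sparse graph $G$, such that each vertex of $C$ has degree at most $\Delta$ in $G$. Then $G[N_G(C)]$ has treewidth less than $2d^7\Delta^2$.
\end{lemma}

\begin{proof}
Suppose not, and let $n:=d^6\Delta$. By Theorem~\ref{WellLinked}, $G[N_G(C)]$ has a well-linked set $W$ with $|W|\geq2d^7\Delta^2\geq\Delta(d+1)n$. Apply Lemma~\ref{Pieces} with $p=d+1$ and $q=n$ to obtain $C_1,\dots,C_{d+1}$ and $W_1,\dots,W_{d+1}$. For $i<j$, let $\PP_{ij}$ be a family of $n$ disjoint paths from $W_i$ to $W_j$ in $G[N_G(C)]$. There are $\binom{d+1}{2}\leq d^2$ families, and all their paths avoid $C$.

Choose one path from each family, uniformly and independently at random. Some two of the chosen paths always meet, since otherwise these paths and $C_1,\dots,C_{d+1}$ would give a $K_{d+1}$ minor. By the union bound, there are two families $\PP$ and $\QQ$ whose chosen paths meet with probability at least $d^{-4}$. That is, at least $n^2/d^4=\Delta nd^2$ pairs $(P,Q)\in\PP\times\QQ$ intersect. Form a set $Z$ by taking one common vertex from each such pair. Each vertex lies on at most one path of $\PP$ and at most one path of $\QQ$. Hence $|Z|\geq\Delta nd^2$, and each $P\cap Q$ contains at most one vertex of $Z$.

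Now apply Lemma~\ref{Pieces} to $C$ and $Z$, with $p=n$ and $q=d^2$. We obtain disjoint connected sets $D_1,\dots,D_n\subseteq C$, each with at least $d^2$ neighbors in $Z$. Say $N_G(D_i)$ meets $x_i$ paths of $\PP$ and $y_i$ paths of $\QQ$. Then
\[
x_iy_i\geq|N_G(D_i)\cap Z|\geq d^2,
\]
so $x_i+y_i\geq2d$. By symmetry, we may assume that $x_1+\dots+x_n\geq dn$. Contracting each $D_i$ and each path of $\PP$, and deleting all other vertices, gives a minor of $G$ with $2n$ vertices and at least $dn$ edges. Its average degree is at least $d$, a contradiction.
\end{proof}

\begin{lemma}
\label{Strips}
Let $\Delta\geq2$. Every $d$-sparse graph $F$ with maximum degree at most $\Delta$ has a layering whose $r$-strips have treewidth less than $2d^7\Delta^{r+2}$ for every $r\in\NN$.
\end{lemma}

\begin{proof}
Treating components separately, we may assume that $F$ is connected. Let $T$ be a breadth-first spanning tree of $F$, and let $\ell(v)$ be the depth of $v$ in $T$. Then $\ell$ is a layering. Let $S:=\{v:i\leq\ell(v)<i+r\}$ for some integer $i$. Each component of $T[S]$ has at most $1+\Delta+\dots+\Delta^{r-1}\leq\Delta^r$ vertices. If $i\leq0$ then $T[S]$ has at most one component, and we are done.

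Otherwise, $C:=\{v:\ell(v)<i\}$ is connected, and every component of $T[S]$ has a neighbor in $C$. Let $G$ be obtained from $F[C\cup S]$ by contracting each component of $T[S]$ to a vertex. These vertices form $N_G(C)$. Moreover, $G$ is $d$-sparse and the vertices of $C$ still have degree at most $\Delta$. By Lemma~\ref{Neighborhood}, $G[N_G(C)]$ has a tree decomposition with bags of size at most $2d^7\Delta^2$. Replacing each vertex by the corresponding component of $T[S]$ gives a tree decomposition of $F[S]$ with bags of size at most $2d^7\Delta^{r+2}$.
\end{proof}

\section{Main Proofs}
\label{MainProofs}

\begin{proof}[Proof of Theorem~\ref{Degree}]
By Theorem~\ref{Density}, $F$ is $d$-sparse for some $d\leq h^{O(1)}$. By Lemma~\ref{Strips}, $F$ has a layering whose $(2k+1)$-strips have treewidth at most $w:=2d^7\Delta^{2k+3}$. Lemma~\ref{Glue} gives an $\eta$-safe $(k-2)$-list-assignment $L$ with lists in $[k]$, where
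\[
\eta=(24w\Delta^2)^{2(k+3)(k+4)}\leq(h\Delta)^{O(k^3)}.
\]
Take $U_a:=\{v:a\in L(v)\}$ for $a\in[k]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $G$ be $H$-minor-free with no $K_{s,t}$ subgraph. Then $G$ is $K_h$-minor-free, so by Theorem~\ref{Density} it is $d$-sparse for some $d\leq h^{O(1)}$. Let $F$ and $\Delta=3td^{s+1}$ be given by Lemma~\ref{Split}. Apply Theorem~\ref{Degree} to $F$ with $k=s+2$. Then $L(v):=\{a\in[s+2]:v\in U_a\}$ defines an $\eta$-safe $s$-list-assignment of $F$, where $\eta\leq(h\Delta)^{O(s^3)}\leq(th)^{O(s^4)}$. By Lemma~\ref{Greedy}, $G$ has an $(s+2)$-coloring with clustering $\eta$.
\end{proof}

\section{About Treewidth and Layered Treewidth}
\label{Further}

We finish with the two other applications of the reduction.

\begin{proof}[Proof of Theorem~\ref{Treewidth}]
Let $G$ have treewidth at most $w$ and no $K_{s,t}$ subgraph, and let $L$ be a list-assignment whose lists have size exactly $s+1$. Every minor of $G$ is $w$-degenerate, so $G$ is $2w$-sparse. Take $F$ and $\Delta$ from Lemma~\ref{Split}. By Theorem~\ref{TreePartition}, $F$ has a tree-partition $(V_x:x\in V(T))$ with parts of size at most $p:=24w\Delta$. Let $R_x:=\bigcup_{v\in V_x}L(v)$, so $|R_x|\leq m:=p(s+1)$.

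Root $T$ and order each set $R_x$, working down from the root, where the order is arbitrary. Say that all colors of $R_x$ except the first \emph{survive} at $x$. If $x$ has parent $y$, then begin the order of $R_x$ with those of its colors that survive at $y$, in the order inherited from $R_y$. Each such color has a strictly earlier position in $R_x$ than in $R_y$. So no color survives at $m$ consecutive nodes of a downward path.

For $v\in V_x$, let $L'(v)$ consist of the colors of $L(v)$ that survive at $x$. Then $|L'(v)|\geq s$. A connected subgraph of $F$ whose new lists share a color projects onto a subtree of $T$ with at most $m-1$ levels. By the count in the proof of Lemma~\ref{Thin}, $L'$ is $(p\Delta)^m$-safe for $F$. Now apply Lemma~\ref{Greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Layered}]
Let $G$ have no $K_{s,t}$ subgraph, and fix a layering and a tree decomposition showing that $G$ has layered treewidth at most $w$. The proof of Lemma~\ref{Split} uses sparsity only to bound the average degree of graphs $J$ such that $J$ or its $1$-subdivision is a subgraph of $G$. Given such a nonempty $J$, restrict the bags to that subgraph, and replace each subdividing vertex by a fixed one of its two neighbors. This gives a tree decomposition of $J$ with at most $3w$ vertices from each layer in each bag. Some vertex of $J$ shares one bag with all its neighbors, and these vertices lie in five layers. So $J$ has minimum degree less than $15w$. The same holds for its subgraphs, so $J$ has average degree less than $30w$.

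The conclusion of Lemma~\ref{Split} therefore holds for $G$ with $d=30w$. Every $r$-strip of the resulting graph $F$ has treewidth less than $rw$. Apply Lemma~\ref{Glue} with $k=s+2$, and then Lemma~\ref{Greedy}.
\end{proof}

\end{document}
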